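# Optimal entanglement harvesting of circularly accelerated detectors with a reflecting boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement two circularly accelerated detectors can harvest from a massless scalar field near a reflecting boundary. The detectors rotate synchronously about a common axis at a distance $d$ from each other. Their gap and switching functions are optimized within spacelike separated windows of fixed duration $2T$. We prove that harvesting is possible for every radius, acceleration, separation and distance from the boundary, and we construct switching functions that achieve it. At large separation the optimal concurrence decays as a double exponential,

$$
\ln\frac1{\mathcal C_{\rm opt}}\sim\frac{\pi\,e^{\pi d/\beta}\ln(d/\beta)}{2\sinh(2\pi T/\beta)},
$$

where $\beta$ is the inverse large-gap circular Unruh temperature in laboratory time. The same law governs the entanglement accessible to arbitrary detectors on these orbits at arbitrary coupling. For uniform acceleration the logarithm grows only as $d\ln d$, with a coefficient that the boundary multiplies by $3/2$. Hence no fixed circular orbit can simulate optimal harvesting under uniform acceleration at long range.

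## I. Introduction

The correlations described by Einstein, Podolsky and Rosen in 1935 [1] became testable with Bell's inequality in 1964 [2]. Two decades later, Summers and Werner showed that the vacuum of a quantum field violates this inequality [3]. Valentini [4] and Reznik [5] found that vacuum correlations can entangle two causally disconnected atoms, a process now called entanglement harvesting. Reznik, Retzker and Silman used superoscillating switching functions to entangle inertial detectors at any distance $d$, with negativity at least of order $e^{-(d/T)^3}$ [6]. Verch and Werner derived distillability at any distance from the Reeh–Schlieder property [7].

The dependence on distance has since been studied in detail. Lattice calculations show that the negativity between two regions of a massless field decays exponentially [8,9], and Gao and Klco constructed optimal detection profiles [10]. Arias, Huerta, Rotaru and Tonni [11] and Pye, Hingane and Jonsson [12] computed the negativity of two intervals exactly in one spatial dimension. Morote-Balboa and Perche optimized the switching of inertial detectors numerically and gained several orders of magnitude [13].

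For accelerated detectors, Salton, Mann and Menicucci found a finite harvesting range for parallel acceleration with Gaussian switching [14]. Zhang and Yu treated circular motion [15], Liu, Zhang and Yu a reflecting boundary [16], and Bozanic et al. four classes of stationary motion [17]. Li and Zhao computed numerically the concurrence of two coaxial circular detectors near a boundary [18]. They found peaks, intervals of radius in which the concurrence vanishes, and parameters at which circular motion reproduces the result of uniform acceleration. Later work covers the mutual information [19] and two spatial dimensions [20]. These studies fix the switching profile, so they do not decide which limitations come from the motion itself.

In this paper we optimize over the switching in the geometry of Ref. [18]. We show that the concurrence never has to vanish (Theorem 1), which extends the conclusion of Ref. [6] to this setting. Our main result is the asymptotic law for the optimal concurrence, including its leading constant (Theorem 2). We then show that the law holds beyond perturbation theory and for all detector models (Theorem 3). To our knowledge, no such law was known for accelerated detectors.

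Section II sets up the problem. Section III bounds the transition probabilities and constructs pulses with little noise. Section IV contains the harvesting theorems, and Sec. V concludes. The longer derivations are in the appendices. We set $\hbar=c=1$.

## II. The basic formulas

Two pointlike Unruh–DeWitt (UDW) detectors $D\in\{A,B\}$ with gap $\Omega$ couple to a massless scalar field through

$$
H_D=\lambda\chi_D\,(e^{i\Omega\tau}\sigma^++e^{-i\Omega\tau}\sigma^-)\,\phi(x_D). \tag{1}
$$

The detectors start in their ground states. The field is in the vacuum with a Dirichlet boundary at $z=0$. With $z_A=\Delta z>0$ and $z_B=\Delta z+d$, we consider the two motions of Ref. [18]:

$$
\begin{aligned}
\text{circular:}\quad &x_D(t)=(t,\;R\cos\omega t,\;R\sin\omega t,\;z_D),\\
\text{uniform:}\quad &x_D(t)=(a^{-1}\sinh at,\;a^{-1}\cosh at,\;0,\;z_D).
\end{aligned} \tag{2}
$$

The proper time is $\tau=t/\gamma$. For circular motion $\gamma=(1-v^2)^{-1/2}$ with $0<v=R\omega<1$, and for uniform acceleration $\gamma=1$. The squared interval along one worldline is, respectively,

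$$
q(t)=t^2-4R^2\sin^2\frac{\omega t}{2},\qquad q(t)=\frac4{a^2}\sinh^2\frac{at}{2}. \tag{3}
$$

The method of images gives the Wightman functions

$$
W_{DD}=G_0-G_{2z_D},\qquad W_{AB}=G_d-G_{d+2\Delta z},\qquad G_\ell(t)=\frac1{4\pi^2[\ell^2-q(t-i0)]}. \tag{4}
$$

Without a boundary, the image terms are dropped.

In both cases $q$ is even and $q''>0$. For $\ell>0$ define the light travel time $s_\ell>0$ and the residue $r_\ell$ by

$$
q(s_\ell)=\ell^2,\qquad r_\ell=\frac1{4\pi^2q'(s_\ell)}. \tag{5}
$$

Then $s_\ell$ increases and $r_\ell$ decreases strictly with $\ell$. We write $s,r$ for their values at $\ell=d$, and $s_+,r_+$ for their values at $\ell=d+2\Delta z$. We also define $\beta>0$ by

$$
\beta=2R\sinh\frac{\omega\beta}{2}\quad\text{(circular)},\qquad \beta=\frac{2\pi}{a}\quad\text{(uniform)}. \tag{6}
$$

For circular motion, $\gamma/\beta$ is the large-gap Unruh temperature of Biermann et al. [21].

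The interactions are confined to $I=[-T,T]$ with $2T<s$, so they are spacelike separated. For complex functions supported in $I$, put $\phi_D(f)=\int f(t)\phi(x_D(t))\,dt$ and

$$
\mathsf P_D[f]=\|\phi_D(f)|0\rangle\|^2,\qquad \mathsf X[f,g]=\iint f(t)g(t')W_{AB}(t-t')\,dt\,dt'. \tag{7}
$$

With $f_D=\chi_De^{i\Omega t/\gamma}$, the transition probabilities and the correlation term are

$$
P_D=(\lambda/\gamma)^2\,\mathsf P_D[f_D],\qquad X^*=-(\lambda/\gamma)^2\,\mathsf X[f_A,f_B]. \tag{8}
$$

The concurrence is $2\max\{0,|X|-\sqrt{P_AP_B}\}+O(\lambda^4)$ [22].

We call a switching function *admissible* if it is smooth, supported in $(-T,T)$, and satisfies $0\le\chi_D\le1$. The upper limit fixes the meaning of $\lambda$. The quantity of interest is

$$
\mathcal C_{\rm opt}=\sup\frac{2}{\lambda^2}\max\{0,|X|-\sqrt{P_AP_B}\}, \tag{9}
$$

where the supremum runs over $\Omega$ and all admissible $\chi_A,\chi_B$.

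In lemmas and proofs we use units with $\beta=1$. Positive constants $c,C$ may depend on the motion, $\Delta z$ and $T$, and they are independent of $d$ when $d$ is large. We write $x\asymp y$ for $cy\le x\le Cy$, and $\hat f(E)=\int f(t)e^{-iEt}dt$.

## III. The transition probabilities of the detectors near the reflecting boundary

Let $F_D=\hat W_{DD}$ and $F_0=\hat G_0$ be the stationary response functions with and without the boundary. Then

$$
\mathsf P_D[f]=\frac1{2\pi}\int F_D(E)|\hat f(E)|^2dE. \tag{10}
$$

The three lemmas of this section are proved in Appendix A.

**Lemma 1.** *For both motions and $\ell>0$,*

$$
G_\ell(t)=\frac{r_\ell}{s_\ell+t-i0}+\frac{r_\ell}{s_\ell-t+i0}+H_\ell(t),\qquad |\hat H_\ell(E)|\le h_\ell\,e^{-|E|}, \tag{11}
$$

*where $h_\ell<\infty$ and $h_\ell=O(1/\ell)$ as $\ell\to\infty$. With $m(E)=\min\{1,e^{-E}\}$,*

$$
c\,m(E)\le F_0(E)\le C(1+|E|)\,m(E),\qquad F_D(E)\asymp F_0(E). \tag{12}
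$$

In particular, there is a constant $c_0>0$ such that

$$
\mathsf P_D[f]\ge c_0\|f\|_*^2,\qquad \|f\|_*^2:=\frac1{2\pi}\int m(E)|\hat f(E)|^2dE. \tag{13}
$$

The correlation term will be controlled by the Laplace transform $\tilde f(k)=\int f(t)e^{kt}dt$. For $s>2T$ define

$$
Q_s[f]=\int_{-\infty}^\infty e^{-|k|s}|\tilde f(k)|^2dk,\qquad \mu(s,T)=\frac1\pi\arcsin\frac{\sinh2\pi T}{\sinh\pi s}. \tag{14}
$$

The next lemma limits how large $Q_s$ can be when the noise is small.

**Lemma 2.** *For any $T>0$, $s>2T$ and $f\in L^2$ supported in $[-T,T]$,*

$$
Q_s[f]\le10\pi\,\|f\|_*^{2-2\mu}\,\|f\|_2^{2\mu},\qquad \mu=\mu(s,T). \tag{15}
$$

The exponent $\mu$ is attained by chirped pulses. For $\nu>0$ put $N=\nu/\mu$, and define on $I$

$$
\begin{aligned}
f_\nu(t)&=e^N\,\Gamma(t)\exp\left[\frac{iN}{\pi}\ln\frac{\sinh\pi(T+t)}{\sinh\pi(T-t)}\right],\\
\Gamma(w)&=\frac{\cosh2\pi w-\cosh2\pi T}{\cosh\pi s}\,e^{-(w-s/2)^2}.
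\end{aligned} \tag{16}
$$

Outside $I$ we set $f_\nu=0$.

**Lemma 3.** *The function $f_\nu$ is Lipschitz. With $\eta=1-\cosh2\pi T/\cosh\pi s>0$ and constants independent of $\nu$,*

$$
\|f_\nu\|_\infty+\|f_\nu\|_2\le Ce^N,\qquad \|f_\nu'\|_2\le C(1+\nu)e^N, \tag{17}
$$

$$
\|f_\nu\|_*\le C,\qquad \mathsf P_D[f_\nu]\le C(1+\nu), \tag{18}
$$

$$
Q_s[f_\nu]\ge c\,\eta^3\frac{e^{2\nu}}{1+\nu}-C. \tag{19}
$$

Lemma 2 is a form of the classical two-constants theorem, and Lemma 3 uses Carleman's quenching function [23]. The phase in Eq. (16) is that of the modular modes of an interval in a thermal chiral field (cf. Ref. [24]), and $\sin^2\pi\mu$ is the thermal cross ratio. Indeed, a conformal map of the results of Refs. [11,12] suggests doubly exponential decay for thermal fields in one dimension. Circular motion is not thermal and admits no such map, and we do not use those results.

## IV. Entanglement harvesting of the detectors near the reflecting boundary

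For $|t|<s$ we have $(s+t)^{-1}+(s-t)^{-1}=\int e^{-|k|s}e^{kt}dk$. Equation (11) therefore gives

$$
\mathsf X[f,g]=\int K(k)\tilde f(k)\tilde g(-k)\,dk+\frac1{2\pi}\int\hat H(E)\hat f(-E)\hat g(E)\,dE, \tag{20}
$$

where $K(k)=re^{-|k|s}-r_+e^{-|k|s_+}$ and $H=H_d-H_{d+2\Delta z}$. Here $|\hat H|\le he^{-|E|}$ with $h=O(1/d)$. By the Cauchy–Schwarz inequality, the last term is at most $h\|f\|_*\|g\|_*$ in modulus. The kernel $K$ is positive and satisfies

$$
(r-r_+)e^{-|k|s}\le K(k)\le\big[r-r_++r_+(s_+-s)|k|\big]e^{-|k|s}. \tag{21}
$$

Let $\check f(t)=\overline{f(-t)}$. Its Fourier transform is $\overline{\hat f}$, so $\mathsf P_D[\check f]=\mathsf P_D[f]$. Its Laplace transform at $-k$ is $\overline{\tilde f(k)}$. Hence

$$
|\mathsf X[f,\check f]|\ge\int K|\tilde f|^2dk-h\|f\|_*^2=rQ_s[f]-r_+Q_{s_+}[f]-h\|f\|_*^2. \tag{22}
$$

### A. Harvesting at every separation

We first show that a complex pulse can be realized with nonnegative switching and equal gaps. Given a nonzero Lipschitz $f$ supported in $I$, take

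$$
\chi_A(t)=\frac{|f(t)|+\operatorname{Re}[f(t)e^{-i\Omega t/\gamma}]}{2\|f\|_\infty},\qquad \chi_B(t)=\chi_A(-t). \tag{23}
$$

Then $0\le\chi_D\le1$, $f_B=\check f_A$, and

$$
4\|f\|_\infty f_A=f+2|f|e^{i\Omega t/\gamma}+\bar fe^{2i\Omega t/\gamma}.
$$

Let $\Omega\to\infty$. The last two terms tend to zero in the seminorms $\mathsf P_D^{1/2}$, by Eqs. (10), (12) and dominated convergence. Their contributions to $\mathsf X$ vanish by the Riemann–Lebesgue lemma, because $W_{AB}$ is smooth on $[-2T,2T]$.

The functions (23) are limits of admissible ones in the Sobolev norm $H^1$: mollify $\max\{0,\chi_D-\varepsilon\}$ and let $\varepsilon\to0$. Both $\mathsf P_D$ and $\mathsf X$ are continuous in this norm. The values of $\mathsf P_D$ and $\mathsf X$ for the pair $(f,\check f)/(4\|f\|_\infty)$ are therefore limits of admissible values. In particular,

$$
\mathcal C_{\rm opt}\ge\frac{|\mathsf X[f,\check f]|-\sqrt{\mathsf P_A[f]\mathsf P_B[f]}}{8\gamma^2\|f\|_\infty^2}. \tag{24}
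$$

**Theorem 1.** *Take either motion with any parameters, any $\Delta z,d>0$, and any $T>0$ with $2T<s$. For every $M>0$ there are a gap $\Omega>0$ and admissible switching functions such that $|X|>M\sqrt{P_AP_B}$. In particular, $\mathcal C_{\rm opt}>0$.*

*Proof.* By Eqs. (21), (22) and Lemma 3,

$$
|\mathsf X[f_\nu,\check f_\nu]|\ge c(r-r_+)\eta^3\frac{e^{2\nu}}{1+\nu}-C,\qquad \mathsf P_D[f_\nu]\le C(1+\nu).
$$

The ratio diverges as $\nu\to\infty$. Choose $\nu$ large and apply the construction (23). ∎

The regions of zero concurrence found in Ref. [18] thus depend on the choice of switching and gap. The orbits and the boundary do not force them.

### B. The optimal concurrence at large separation

**Theorem 2.** *Fix the motion, $\Delta z$ and $T$. As $d\to\infty$,*

$$
\ln\frac1{\mathcal C_{\rm opt}}=\frac{n\ln(d/\beta)+O(\ln\ln(d/\beta))}{\mu},\qquad \mu=\frac1\pi\arcsin\frac{\sinh(2\pi T/\beta)}{\sinh(\pi s/\beta)}. \tag{25}
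$$

*Here $n=1$ for circular motion, with or without the boundary. For uniform acceleration, $n=3$ with the boundary and $n=2$ without it.*

For circular motion $s=d+O(1/d)$, so Eq. (25) gives

$$
\ln\frac1{\mathcal C_{\rm opt}}=\frac{\pi\,e^{\pi d/\beta}\ln(d/\beta)}{2\sinh(2\pi T/\beta)}\left[1+O\!\left(\frac{\ln\ln(d/\beta)}{\ln(d/\beta)}\right)\right]. \tag{26}
$$

*Proof.* For circular motion, $r\asymp d^{-1}$ and $s_+-s\to2\Delta z$. For uniform acceleration,

$$
s_\ell=\frac2a\operatorname{arcsinh}\frac{a\ell}{2},\qquad r_\ell=\frac1{8\pi^2\ell\sqrt{1+a^2\ell^2/4}}.
$$

Hence $r\asymp d^{-2}$ in that case, and with the boundary $r-r_+\asymp r_+(s_+-s)\asymp d^{-3}$.

*Upper bound on $\mathcal C_{\rm opt}$.* Put $\delta=1/\ln d$. For uniform acceleration with the boundary, use Eq. (21) and $|k|e^{-|k|\delta}\le1/\delta$. In the other cases use $K\le re^{-|k|s}$. Either way,

$$
K(k)\le\kappa\,e^{-|k|(s-\delta)},\qquad \kappa=Cd^{-n}\ln d. \tag{27}
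$$

Let $b$ be the uniform probability density on $[-\delta,\delta]$. The convolution $f*b$ is supported in $[-T-\delta,T+\delta]$ and satisfies $\|f*b\|_*\le\|f\|_*$. Its Laplace transform is $\tilde f(k)$ times $\sinh(k\delta)/(k\delta)\ge1$. Applying Lemma 2 to $f*b$ gives

$$
Q_{s-\delta}[f]\le10\pi\|f\|_*^{2-2\mu'}\|f*b\|_2^{2\mu'},\qquad \mu'=\mu(s-\delta,T+\delta)=\mu\,[1+O(\delta)]. \tag{28}
$$

The convolution is not needed here, but Appendix B uses it.

For $x,y\ge0$, the weighted arithmetic–geometric mean inequality gives

$$
10\pi\kappa\,x^{1-\mu'}y^{\mu'}\le\frac{c_0}2x+\epsilon y,\qquad \epsilon=\frac{c_0}2\left(\frac{20\pi\kappa}{c_0}\right)^{1/\mu'}. \tag{29}
$$

By Eqs. (27) and (28),

$$
\ln\frac1\epsilon=\frac{n\ln d+O(\ln\ln d)}{\mu}. \tag{30}
$$

Take $d$ so large that $h\le c_0/2$. Set $x=\|f\|_*\|g\|_*$ and $y=\|f\|_2\|g\|_2$, and note that $\|f*b\|_2\le\|f\|_2$. Equations (20), (27)–(29) and (13) give

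$$
|\mathsf X[f,g]|\le\kappa\sqrt{Q_{s-\delta}[f]\,Q_{s-\delta}[g]}+hx\le c_0x+\epsilon y\le\sqrt{\mathsf P_A[f]\mathsf P_B[g]}+\epsilon y.
$$

Admissible switching has $y\le2T$. Therefore $\mathcal C_{\rm opt}\le4T\epsilon/\gamma^2$.

*Lower bound on $\mathcal C_{\rm opt}$.* Take $f=f_\nu$ with

$$
e^{2\nu}=d^{\,n}\ln^3d,\qquad 2N=\frac{n\ln d+3\ln\ln d}{\mu}. \tag{31}
$$

Since $\eta\to1$, Lemma 3 gives $Q_s[f]\ge c\,d^{\,n}\ln^2d$. We claim that $\int K|\tilde f|^2dk\ge c\,d^{-n}Q_s[f]$.

Without the boundary this is immediate. For uniform acceleration with the boundary it follows from Eq. (21). For circular motion with the boundary, put $\mu_+=\mu(s_+,T)$, so that $\mu_+/\mu\to e^{-2\pi\Delta z}<1$. Lemmas 2 and 3 give

$$
Q_{s_+}[f]\le Ce^{2N\mu_+}=C\,(d\ln^3d)^{\mu_+/\mu}=o(Q_s[f]).
$$

Since $r_+<r$, the claim follows in this case too.

Equations (22) and (18) now give

$$
|\mathsf X[f,\check f]|\ge c\ln^2d,\qquad \mathsf P_D[f]\le C\ln d. \tag{32}
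$$

By Eqs. (24) and (17), $\mathcal C_{\rm opt}\ge ce^{-2N}$. Together with Eqs. (30) and (31), this proves Eq. (25). ∎

The upper bound uses only the $L^2$ norms of the pulses. It therefore also covers switching functions that change sign, and gaps that are unequal or depend on time.

### C. Arbitrary detectors and arbitrary coupling

The coefficient (26) is so small that one might expect higher orders in $\lambda$, or other detectors, to do better. They do not.

Let $\mathfrak A_D$ be the von Neumann algebra generated by $e^{i\phi_D(f)}$, with $f$ real, smooth and supported in $(-T,T)$. The algebras $\mathfrak A_A$ and $\mathfrak A_B$ commute. Let the detectors have any finite dimensions and start in a product state. Allow detector $D$ to undergo any unitary $U_D$ in the tensor product of its matrix algebra with $\mathfrak A_D$.

This class contains every sequence of couplings $\exp[-iM\otimes\phi_D(f)]$ with Hermitian matrices $M$. It also contains every unitary strong limit of such sequences. Define

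$$
\mathcal E_{\rm opt}=\sup\ \min_{\sigma\ \text{separable}}\|\rho_{AB}-\sigma\|_1, \tag{33}
$$

where $\rho_{AB}$ is the exact final state of the detectors and the supremum runs over all these protocols.

**Theorem 3.** *Equation (25) holds with $\mathcal E_{\rm opt}$ in place of $\mathcal C_{\rm opt}$. Two-level detectors suffice to attain it.*

The proof is given in Appendix B. Table I collects the results.

| Motion | Boundary | $n$ | Leading term of $\ln(1/\mathcal C_{\rm opt})$ and $\ln(1/\mathcal E_{\rm opt})$ |
|---|---|---|---|
| Circular | present or absent | 1 | $\dfrac{\pi e^{\pi d/\beta}\ln(d/\beta)}{2\sinh(2\pi T/\beta)}$ |
| Uniform | absent | 2 | $\dfrac{\pi\,ad\ln(ad)}{\sinh aT}$ |
| Uniform | present | 3 | $\dfrac{3\pi\,ad\ln(ad)}{2\sinh aT}$ |

*Table I. Optimal harvested entanglement at large separation.*

## V. Conclusion

We have shown that coaxial circularly accelerated detectors near a reflecting boundary can harvest entanglement for all parameters. The optimal amount decays as a double exponential of their separation. Its rate is set by the circular Unruh temperature, and no choice of detector or coupling strength improves the leading term.

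The proof explains the difference between the two motions. In both, a response of order $e^{-\beta E}$ makes $\mu$ decay as $e^{-\pi s/\beta}$ with the light travel time $s$. That time grows as $\ln d$ under uniform acceleration and as $d$ for circular motion. The two motions can agree at particular finite parameters, as Li and Zhao found [18]. At long range, however, no protocol on fixed circular orbits matches the optimum for uniform acceleration.

The boundary also acts differently in the two cases. For circular motion the reflected signal lags the direct one by about $2\Delta z$, and the pulses (16) resolve this delay. Under uniform acceleration the delay tends to zero. The two signals then nearly cancel, which raises $n$ from 2 to 3.

These results concern pointlike detectors on prescribed worldlines, with $T$ fixed. They determine the leading term of the logarithm, not a prefactor. The gap in Theorems 1 and 2 is unrestricted, and the lower bound in Theorem 3 uses general local unitaries instead of the Hamiltonian (1). The optimum at a bounded gap remains open.

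## Appendix A: Derivation of the lemmas

### 1. Proof of Lemma 1

*Circular motion.* In this subsection $s=s_\ell$, with $s_0=0$, and $\operatorname{sinc}x=\sin x/x$. The identity $\sin^2x-\sin^2y=\sin(x+y)\sin(x-y)$ gives

$$
\ell^2-q(t)=(s^2-t^2)[1-\Lambda(t)],\qquad \Lambda(t)=v^2\operatorname{sinc}\frac{\omega(s+t)}2\operatorname{sinc}\frac{\omega(s-t)}2. \tag{A1}
$$

From $\operatorname{sinc}w=\int_0^1\cos(wu)\,du$ we have $|\operatorname{sinc}(x+iy)|\le\sinh y/y$, with equality only for $x=0$. Equation (6) says that $\sinh(\omega/2)/(\omega/2)=1/v$. Hence $|\Lambda(t)|<1$ in the strip $|\operatorname{Im}t|\le1$, except when $s=0$ and $t=\pm i$. In this strip we also have $|\Lambda(t)|\le C/\max\{s,|t|\}$.

For $\ell>0$ we have $q'(s)=2s[1-\Lambda(s)]$, and so

$$
H_\ell(t)=\frac1{4\pi^2(s^2-t^2)}\left[\frac1{1-\Lambda(t)}-\frac1{1-\Lambda(s)}\right]. \tag{A2}
$$

Since $\Lambda$ is even, $H_\ell$ is analytic in the closed strip. The bracket is bounded there, and it is $O(1/\ell)$ for large $\ell$.

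Shift the Fourier integral to the line $\operatorname{Im}t=-\operatorname{sgn}E$. On that line the Cauchy–Schwarz inequality gives $\int|s^2-t^2|^{-1}|dt|\le\pi$, which proves Eq. (11). The Riemann–Lebesgue lemma also gives $e^{|E|}\hat H_\ell(E)\to0$ as $|E|\to\infty$. Adding the pole terms,

$$
\hat G_\ell(E)=4\pi r_\ell\,\theta(-E)\sin(|E|s_\ell)+\hat H_\ell(E). \tag{A3}
$$

For $\ell=0$, the function $H_0=G_0+\gamma^2/[4\pi^2(t-i0)^2]$ has simple poles at $\pm i$. It has no other poles in a slightly wider strip, because $\Lambda\to0$ as $|\operatorname{Re}t|\to\infty$. The residue theorem gives the known result [21]

$$
F_0(E)=\frac{\gamma^2|E|}{2\pi}\theta(-E)+\frac{e^{-|E|}\,[1+o(1)]}{4\pi[v\cosh(\omega/2)-1]},\qquad |E|\to\infty, \tag{A4}
$$

where the denominator is positive.

The functions $F_0$ and $F_D=F_0-\hat G_{2z_D}$ are continuous. They are strictly positive, as the mode expansion shows:

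$$
F_D(E)=\frac1\pi\sum_{j\omega>E}k_j\int_0^1\sin^2(k_jz_Du)\,J_j^2\big(k_jR\sqrt{1-u^2}\big)\,du,\qquad k_j=j\omega-E.
$$

For $F_0$ the factor $\sin^2$ is replaced by $1/2$.

Positivity and Eq. (A4) give the first part of Eq. (12). For fixed $z_D$, the ratio $F_D/F_0$ is continuous and positive, and it tends to 1 as $E\to\pm\infty$. For large $z_D$, Eq. (A3) gives $|F_D-F_0|\le CF_0/z_D$. This proves the second part, uniformly for large $d$.

*Uniform acceleration.* Now $G_\ell$ has period $i$. Shifting the contour by $-i$ gives

$$
\hat G_\ell(E)=\frac{4\pi r_\ell\sin(Es_\ell)}{e^E-1}=F_0(E)\operatorname{sinc}(Es_\ell)\frac{as_\ell}{\sinh as_\ell},\qquad F_0(E)=\frac{E}{2\pi(e^E-1)}.
$$

Equation (12) follows, because $as_\ell/\sinh as_\ell<1$ and this ratio decreases with $\ell$. Comparison with Eq. (A3) gives $\hat H_\ell=4\pi r_\ell\sin(|E|s_\ell)/(e^{|E|}-1)$. Hence Eq. (11) holds with $h_\ell=4\pi r_\ell(1+s_\ell)=O(\ell^{-2}\ln\ell)$. ∎

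### 2. Proof of Lemma 2

We use the Fejér–Riesz inequality. If $u$ is in the Hardy space $H^2$ of the upper half-plane, then for every $x$

$$
\int_0^\infty|u(x+iy)|^2dy\le\frac12\int_{\mathbb R}|u(t)|^2dt. \tag{A5}
$$

In Fourier variables this is Hilbert's inequality. It also holds for translated and reflected half-planes.

Let $\Sigma=\{0<\operatorname{Im}w<1/2\}$ and $u\in H^2(\Sigma)$. Split $u$ into positive and negative frequencies. Apply Eq. (A5) to the first part from the lower edge of $\Sigma$, and to the second from the upper edge. This gives

$$
\int_0^{1/2}|u(x+iy)|^2dy\le\int_{\partial\Sigma}|u|^2|dw|. \tag{A6}
$$

Define on $\Sigma$

$$
\vartheta(w)=\frac1{i\pi}\log\frac{\sinh\pi(w-T)}{\sinh\pi(w+T)}. \tag{A7}
$$

For $w=x+iy$, the argument of the quotient equals that of

$$
\cosh2\pi x-\cosh2\pi T\cos2\pi y+i\sinh2\pi T\sin2\pi y,
$$

and we take it in $(0,\pi)$. Thus $0<\operatorname{Re}\vartheta<1$. Its boundary value is 1 on $I$ and 0 on the rest of $\partial\Sigma$. Maximizing the argument over $y$ at $x=\pm s/2$ gives

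$$
\max_{0<y<1/2}\operatorname{Re}\vartheta(\pm s/2+iy)=\mu(s,T). \tag{A8}
$$

Next introduce the Cauchy transform

$$
\Phi_f(w)=\frac1{2\pi i}\int\frac{f(t)\,dt}{t-w}.
$$

For $\operatorname{Re}w>T$ it equals $-(2\pi i)^{-1}\int_0^\infty e^{-kw}\tilde f(k)\,dk$, and a similar formula holds for $\operatorname{Re}w<-T$. Plancherel's theorem gives

$$
Q_s[f]=2\pi\sum_\pm\int_{-\infty}^\infty|\Phi_f(\pm s/2+iy)|^2dy. \tag{A9}
$$

Write $f=f_++f_-$ for the positive and negative frequency parts of $f$. Then $\Phi_f=f_+$ above the real axis and $\Phi_f=-f_-$ below it. On $\mathbb R\setminus I$ we have $f_+=-f_-$. Moreover,

$$
\|f\|_*^2=\|f_-\|_2^2+\|f_+(\cdot+i/2)\|_2^2.
$$

By Eq. (A5), the ranges $y<0$ and $y>1/2$ together contribute at most $\|f\|_*^2/2$ to each integral in Eq. (A9).

For the remaining range, assume $f\ne0$, put $e^L=\|f\|_2/\|f\|_*\ge1$, and consider $u=f_+e^{-L\vartheta}\in H^2(\Sigma)$. The integral of $|u|^2$ over $\partial\Sigma\setminus I$ is at most $\|f\|_*^2$. Its integral over $I$ is at most $e^{-2L}\|f\|_2^2=\|f\|_*^2$. Equations (A6) and (A8) then give

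$$
\int_0^{1/2}|f_+(\pm s/2+iy)|^2dy\le2\|f\|_*^2e^{2L\mu}.
$$

Each integral in Eq. (A9) is therefore at most $\frac52\|f\|_*^2e^{2L\mu}$. This is Eq. (15). ∎

### 3. Proof of Lemma 3

Let $\Psi=\Gamma e^{N\vartheta}$. It is analytic in $\Sigma$, continuous on the closure, and zero at $\pm T$. Its restriction to $I$ is $f_\nu$. We have

$$
\vartheta'(w)=\frac{2\sinh2\pi T}{i(\cosh2\pi w-\cosh2\pi T)},\qquad \frac{\sinh2\pi T}{\cosh\pi s}\le\pi\mu. \tag{A10}
$$

Put $\xi=\operatorname{Re}w-s/2$. Both $|\cosh2\pi w|$ and $|\sinh2\pi w|$ are at most $e^{2\pi|\xi|}\cosh\pi s$. Hence, on the closure of $\Sigma$,

$$
|\Gamma|+|\Gamma'|\le C(1+|\xi|)e^{2\pi|\xi|-\xi^2},\qquad N|\vartheta'\Gamma|\le C\nu e^{-\xi^2}, \tag{A11}
$$

with absolute constants. Since $|e^{N\vartheta}|=e^N$ on $I$, this proves the Lipschitz property and Eq. (17).

Let $u_0$ equal $\Psi$ on $\mathbb R\setminus I$ and zero on $I$, and let $u_1(t)=\Psi(t+i/2)$. Both are continuous, and $|e^{N\vartheta}|=1$ on these parts of the boundary. Equation (A11) gives

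$$
\|u_j\|_2\le C,\qquad \|u_j'\|_2\le C(1+\nu).
$$

Cauchy's theorem gives $\hat f_\nu=e^{E/2}\hat u_1-\hat u_0$, so $\sqrt m\,|\hat f_\nu|\le|\hat u_0|+|\hat u_1|$. It follows that $\|f_\nu\|_*\le C$. By Eq. (12),

$$
\mathsf P_D[f_\nu]\le C\sum_j\big(\|u_j\|_2^2+\|u_j\|_2\|u_j'\|_2\big)\le C(1+\nu).
$$

This proves Eq. (18).

For $w\in\Sigma$, Cauchy's formula reads

$$
\Psi(w)=\Phi_{f_\nu}(w)+\Phi_{u_0}(w)-\Phi_{u_1}(w-i/2).
$$

By Eq. (A5), the last two terms have $L^2$ norm at most $C$ on the segment $\operatorname{Re}w=s/2$. Equation (A9) therefore gives

$$
Q_s[f_\nu]\ge\pi\int_0^{1/2}|\Psi(s/2+iy)|^2dy-C.
$$

On this segment $|\cosh2\pi w-\cosh2\pi T|\ge\eta\cosh\pi s$. Hence $|\Gamma|\ge\eta$ and $|\vartheta'|\le2\pi\mu/\eta$. Next to the maximum in Eq. (A8) there is thus an interval of length $\eta/[4\pi(1+\nu)]$ on which $2N\operatorname{Re}\vartheta\ge2\nu-1$. Integrating over this interval gives Eq. (19). ∎

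## Appendix B: Derivation of Theorem 3

Throughout this appendix $d$ is large.

### 1. The upper bound

We add weak classical noise that makes the field state on the two worldline segments separable, and then show that this noise barely changes the state. The separability argument is that of Werner and Wolf [25].

Define

$$
\mathsf S[f]=\kappa Q_{s-\delta}[f]+\frac h{2\pi}\int e^{-|E|}|\hat f(E)|^2dE.
$$

This Hermitian form has a real symmetric kernel. Equations (20), (27)–(29) and (13) give, for all complex $f$ and $g$,

$$
|\mathsf X[f,g]|^2\le\mathsf S[f]\,\mathsf S[g],\qquad \mathsf P_D'[f]:=\mathsf P_D[f]+\epsilon\|f*b\|_2^2-\mathsf S[f]\ge0. \tag{B1}
$$

*Adding noise.* Let $\zeta_A,\zeta_B$ be independent white noises, convolved with $b$, multiplied by $\sqrt\epsilon$ and restricted to $I$. For real $f$,

$$
\mathbb E\Big(\int\zeta_Df\Big)^2=\epsilon\|f*b\|_2^2,\qquad \mathbb E\|\zeta_D\|_2^2=T\epsilon/\delta.
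$$

Real functions satisfy $\|f\|_*^2\ge\|f\|_2^2/2$. Also, $W_{AB}=O(d^{-2})$ on $[-2T,2T]$. Hence, for real $f$ and $g$,

$$
\|[\phi_A(f)+\phi_B(g)]|0\rangle\|^2=\mathsf P_A[f]+\mathsf P_B[g]+2\mathsf X[f,g]\ge c\,(\|f\|_2^2+\|g\|_2^2).
$$

By the Riesz representation theorem, there is a one-particle vector $\alpha$, real linear in $(\zeta_A,\zeta_B)$, whose coherent state satisfies

$$
\langle\alpha|\phi_D(f)|\alpha\rangle=\int\zeta_Df,\qquad \|\alpha\|^2\le C(\|\zeta_A\|_2^2+\|\zeta_B\|_2^2).
$$

Let $\varpi=\mathbb E\,|\alpha\rangle\langle\alpha|$. Split $|\alpha\rangle=|e\rangle+|o\rangle$ into even and odd particle numbers, and put $x=\|\alpha\|^2$. Then

$$
\langle o|o\rangle=e^{-x}\sinh x\le x,\qquad \||e\rangle-|0\rangle\|^2=(1-e^{-x/2})^2+\tfrac12(1-e^{-x})^2\le\tfrac34x^2.
$$

The vectors $\alpha$ and $-\alpha$ are equally likely, so $\varpi=\mathbb E(|e\rangle\langle e|+|o\rangle\langle o|)$. It follows that

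$$
\|\varpi-|0\rangle\langle0|\|_1\le3\,\mathbb E\|\alpha\|^2\le C\epsilon/\delta. \tag{B2}
$$

*Separability.* For real $f$ and $g$, the characteristic function of $\varpi$ is

$$
\operatorname{tr}\big[\varpi\,e^{i\phi_A(f)+i\phi_B(g)}\big]=e^{-\mathsf P_A'[f]/2}\;e^{-\mathsf P_B'[g]/2}\;e^{-(\mathsf S[f]+\mathsf S[g]+2\mathsf X[f,g])/2}. \tag{B3}
$$

A nonnegative Hermitian form whose imaginary part is the one fixed by the commutator defines a quasifree state of the Weyl algebra [26]. By Eq. (B1), the forms $\mathsf P_A'$ and $\mathsf P_B'$ have these properties. So the first two factors describe a product state.

By the first inequality in Eq. (B1), the last factor is the characteristic function of a classical Gaussian distribution on any finite-dimensional space of test functions. On such a space, $\varpi$ is therefore a mixture of displaced product states.

*The detectors.* Suppose first that $U_D=e^{iY_D}$, where $Y_D$ is a self-adjoint finite sum of matrices times Weyl operators. Only finitely many test functions then occur. The exponential series converges absolutely, so the final state of the detectors depends linearly on the characteristic function of the field.

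A product state of the field gives a product state of the detectors. Thus $\varpi$ gives a separable state. The trace norm contracts under channels, so by Eq. (B2) the true $\rho_{AB}$ lies within $C\epsilon/\delta$ of a separable state.

By Kaplansky's density theorem [27], every allowed $U_D$ is a strong limit of unitaries of this form. The bound passes to the limit and does not depend on the dimensions of the detectors. Hence $\mathcal E_{\rm opt}\le C\epsilon\ln d$, with $\epsilon$ given by Eq. (30).

### 2. The lower bound

Take $f=f_\nu$ with $\nu$ as in Eq. (31), and $g=\check f$. Put

$$
Z_A=\mathsf P_A[\bar f]-\mathsf P_A[f],\qquad Z_B=\mathsf P_B[\bar g]-\mathsf P_B[g].
$$

The Cauchy–Schwarz inequality $|\mathsf X[f,g]|^2\le\mathsf P_A[\bar f]\,\mathsf P_B[g]$ and Eq. (32) give $\mathsf P_A[\bar f]\ge c\ln^3d$. This dominates $\mathsf P_A[f]$ and $\mathsf P_B[g]$. Equation (12) gives $\mathsf P_B[\bar g]\asymp\mathsf P_A[\bar f]$. Together with Eq. (17), we obtain

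$$
0<Z_A\asymp Z_B\le Ce^{2N}\ln d. \tag{B4}
$$

The operators $\mathsf a_A=\phi_A(f)/\sqrt{Z_A}$ and $\mathsf a_B=\phi_B(g)/\sqrt{Z_B}$ satisfy $[\mathsf a_D,\mathsf a_D^\dagger]=1$. They are affiliated with $\mathfrak A_A$ and $\mathfrak A_B$, since $f$ and $g$ are $H^1$ limits of smooth functions supported in $(-T,T)$. By Eq. (32), their vacuum moments satisfy

$$
\bar n_D:=\langle\mathsf a_D^\dagger\mathsf a_D\rangle\le\frac{C\ln d}{Z_A},\qquad |\langle\mathsf a_A\mathsf a_B\rangle|\ge\frac{c\ln^2d}{Z_A}. \tag{B5}
$$

In the number basis of $\mathsf a_D$, let $S_D=\sum_j|2j\rangle\langle2j+1|$ be the pseudospin operator of Chen et al. [28]. It generates a qubit inside $\mathfrak A_D$. We choose $U_D$ to swap this qubit with a two-level detector.

Comparing diagonal entries in the number basis gives

$$
S_D^\dagger S_D\le\mathsf a_D^\dagger\mathsf a_D,\qquad (S_D-\mathsf a_D)(S_D-\mathsf a_D)^\dagger\le2\mathsf a_D^\dagger\mathsf a_D.
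$$

The first inequality gives $\rho_{10,10}\le\bar n_A$ and $\rho_{01,01}\le\bar n_B$ for the final state $\rho=\rho_{AB}$. Write

$$
S_AS_B-\mathsf a_A\mathsf a_B=(S_A-\mathsf a_A)S_B+(S_B-\mathsf a_B)\mathsf a_A
$$

and apply the Cauchy–Schwarz inequality to each term. This gives

$$
|\rho_{00,11}|=|\langle S_AS_B\rangle|\ge|\langle\mathsf a_A\mathsf a_B\rangle|-2\sqrt{2\bar n_A\bar n_B}.
$$

For any phase $\psi$, the operator

$$
e^{i\psi}|00\rangle\langle11|+e^{-i\psi}|11\rangle\langle00|-|01\rangle\langle01|-|10\rangle\langle10|
$$

has norm one and nonpositive expectation in every separable state. Choosing $\psi$ suitably and using Eqs. (B4) and (B5), we find

$$
\mathcal E_{\rm opt}\ge2|\rho_{00,11}|-\bar n_A-\bar n_B\ge\frac{c\ln^2d-C\ln d}{Z_A}\ge ce^{-2N}.
$$

By Eq. (31), this matches the upper bound to the accuracy of Eq. (25). ∎
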